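\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The size of the stability region of an expanding universe with $S^{1}$ isometry group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study vacuum spacetimes with a spacelike $S^1$ symmetry on circle bundles over a closed surface of genus $G>1$. They are known to be future complete when the total energy of the data lies below an unspecified number which depends on the initial hyperbolic metric of the surface. We show that this number can be taken to be $c\min(\ell,\Lambda^2)$, where $\ell$ and $\Lambda$ are the systole and the first eigenvalue, truncated at $1$, and $c$ is an absolute constant. On every surface this is the true order of the energy needed to move the conformal structure by a given distance, up to factors depending on that distance and on the genus. Our existence theorem also covers data with arbitrarily large second energy, and it requires neither polarization nor a trivial bundle.
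\end{abstract}

\section{Introduction.}

Cauchy data for the vacuum Einstein equations on a compact 3-manifold determine a maximal globally hyperbolic spacetime, but the general theory does not say how long it lasts. Near a few expanding models it is known to last for an infinite proper time. One may then ask how large the stable neighbourhood is. We treat this question for the following model.

\begin{itemize}
\item The space manifold is $\Sigma\times S^1$, with $\Sigma$ a closed orientable surface of genus $G>1$.
\item The metric is
\begin{equation}\label{model}
{}^{(4)}g=-dt^2+t^2\sigma+\theta^2,
\end{equation}
where $\theta$ is a flat connection form and $\sigma$ is hyperbolic, that is, of Gauss curvature $-1$.
\end{itemize}

Choquet-Bruhat and Moncrief proved that \eqref{model} is future stable under polarized $S^1$ invariant perturbations. They first assumed that the first positive eigenvalue $\Lambda_1(\sigma)$ of the Laplacian exceeds $1/4$ \cite{CBM1}, and then removed this assumption \cite{CBM2}. (With their normalization of curvature the value is $1/8$.) Choquet-Bruhat treated unpolarized data with exact twist form on the trivial bundle \cite{CB1}, and then Maxwell--Higgs sources \cite{CB2}. Fajman adapted the method to Vlasov matter in $2+1$ dimensions \cite{F}.

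The hypothesis in \cite{CBM1,CBM2,CB1,CB2} is $F_0<\eta$. Here $F=E+E_1$ is the sum of a first energy $E$, at the level of $H^1$, and a second energy $E_1$, at the level of $H^2$. The number $\eta$ depends on the initial metric $\sigma_0$ through Sobolev and elliptic constants, which are controlled on compact subsets of Teichm\"uller space. No value is given for it.

Let $\operatorname{sys}(\sigma)$ be the length of the shortest closed geodesic, and set
\begin{equation}
\ell=\min(1,\operatorname{sys}),\qquad \Lambda=\min(1,\Lambda_1),\qquad m=\min(\ell,\Lambda^2).
\end{equation}
We prove two results.

\begin{itemize}
\item There is an absolute constant $c>0$ such that, if
\begin{equation}\label{intro}
\frac{\sqrt{E_0F_0}}{\ell(\sigma_0)}+\frac{E_0}{\Lambda(\sigma_0)^2}\le c,
\end{equation}
then the spacetime is future complete and its conformal structure converges (Theorem \ref{main}). In particular one can take $\eta=\frac c2\,m(\sigma_0)$ in every genus. Condition \eqref{intro} also admits data with $F_0$ as large as one wishes.
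\item For every $\sigma_0$ and $R>0$ there are polarized data with $F_0\le C(G,R)\,m(\sigma_0)$ whose conformal structure travels a Teichm\"uller distance greater than $R$ (Theorem \ref{sharp}). Hence neither $\ell$ nor $\Lambda^2$ can be improved in a theorem which confines the conformal structure.
\end{itemize}

The square on $\Lambda$ has a heuristic explanation. A mode with small eigenvalue $\Lambda$ and energy $E$ survives for a logarithmic time $1/\Lambda$. Its gradient sits in thin collars, where its square has size $E/\Lambda$, and this is the rate at which the collars are deformed.

The gauge and the energies come from \cite{CBM1,CBM2,CB1}. So does the idea of correcting the energies, which is credited there to L.~Andersson. We use only the correction of the second energy. The new steps are elliptic estimates on the universal cover, a bound for the wave map in which $\ell$ and $\Lambda$ enter separately (Lemma \ref{spectral}), and a spacetime $L^4$ estimate which gives the optimality. For a related parabolic flow, driven by the Hopf differential, the evolution of collars was studied by Rupflin and Topping \cite{RT}.

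\section{$S^1$ invariant spacetimes.}

Let $M$ be a principal circle bundle over $\Sigma$. An invariant metric on $M\times\mathbb R$ with spacelike orbits has the form
\begin{equation}
{}^{(4)}g=e^{-2\gamma}\,{}^{(3)}g+e^{2\gamma}\theta^2,
\end{equation}
with $\theta$ a connection form. In vacuum the twist form $e^{4\gamma}\star d\theta$ is closed. As in \cite{CB1}, we assume that it is exact, equal to $d\omega$. The remaining equations then say \cite{M1,CB1} that $u=(\gamma,\omega)$ is a wave map from $(\Sigma\times\mathbb R,{}^{(3)}g)$ to the Poincar\'e plane, with metric
\[
\la\ ,\ \ra=2d\gamma^2+\tfrac12e^{-4\gamma}d\omega^2,
\]
and that ${}^{(3)}R_{\mu\nu}=\la\partial_\mu u,\partial_\nu u\ra$. The \textbf{polarized case} is that of constant $\omega$.

Conversely, a solution of this reduced system gives a vacuum spacetime on $M\times\mathbb R$ if the conserved flux of $e^{-4\gamma}\star d\omega$ through $\Sigma$ is $2\pi$ times the Euler number of $M$. The isometry $(\gamma,\omega)\mapsto(\gamma+c,e^{2c}\omega)$ multiplies the flux by $e^{-2c}$ and changes none of the energies below. Every bundle therefore carries data of arbitrarily small energy, and the bundle plays no part in the estimates.

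We use slices of constant mean curvature $\tau=-2/t$ and put $t=e^s$. After a rescaling the initial slice is $s=0$. With zero shift,
\begin{equation}
{}^{(3)}g=e^{2s}(-N^2ds^2+g),\qquad g=e^{2\lambda}\sigma,
\end{equation}
where $\sigma(s)$ is hyperbolic. The second fundamental form is $e^s(h-g)$, with $h$ traceless. Norms and derivatives refer to $g$ unless $\sigma$ is indicated, and $\|\cdot\|$ is the $L^2$ norm on $\Sigma$.

\section{Equations.}

We set
\[
v=N^{-1}\partial_su,\qquad w=\Delta u,\qquad n=1-N,\qquad P_{ij}=\la\partial_iu,\partial_ju\ra .
\]
Here $\Delta u$ is the tension field. Vector fields along $u$ are differentiated with the pulled back connection, and $\mathcal R$ is the curvature tensor of the target. A superscript $\circ$ denotes the traceless part.

\subsection{Wave map equation.}
\begin{equation}\label{wave}
\nabla_sv=-(1-2n)v+Nw+\nabla^iN\,\partial_iu .
\end{equation}

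\subsection{Einstein equations in dimension 3.}

With $K_g$ the Gauss curvature, the constraints are
\begin{equation}\label{con}
\dv h=-\la v,du\ra,\qquad K_g=-1+\rho,\qquad \rho=\tfrac12(|h|^2+|v|^2+|du|^2).
\end{equation}
The conformal factor and the lapse satisfy
\begin{align}
-\Delta_\sigma\lambda+e^{2\lambda}-1&=e^{2\lambda}\rho,\label{lam}\\
-\Delta n+2n&=N(|h|^2+|v|^2).\label{lapse}
\end{align}
By the maximum principle, $\lambda\ge0$ and $0<N\le1$. The evolution equations are
\begin{align}
\partial_sg&=-2Nh-2ng,\label{evg}\\
\partial_sh&=-h-(\nabla^2N+NP)^\circ-N|h|^2g.\label{evh}
\end{align}
In particular
\begin{equation}\label{vol}
\partial_s\mu_g=-2n\mu_g,\qquad \partial_s(g^{ij}\mu_g)=2Nh^{ij}\mu_g .
\end{equation}

Let $d_T$ be the Teichm\"uller distance, half the logarithm of the least dilatation. By \eqref{evg}, the logarithm of the ratio of the lengths of two tangent vectors at a point varies at a rate at most $\sqrt2|h|$. Hence
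\begin{equation}\label{speed}
d_T(\sigma(s_1),\sigma(s_2))\le\int_{s_1}^{s_2}\|h\|_\infty\,ds .
\end{equation}

\section{Local existence theorem.}

The \textbf{Cauchy data} are smooth fields $(g,h,u,v)$ on $\Sigma$ which satisfy \eqref{con}. A subscript $0$ marks an initial value.

\begin{theorem}[\cite{CBM1,CB1}]\label{local}
Smooth Cauchy data determine a unique smooth solution on a maximal interval $[0,S)$, $0<S\le\infty$.
\end{theorem}

The smooth statement also follows from the general local existence theorem for the Einstein equations and the implicit function theorem, since the lapse operator is invertible. The continuation criterion that we need is proved in Section 8.

\section{Energy estimates.}

\subsection{First energy.}

The \textbf{first energy} is $E=\int\rho\,\mu_g$. By Gauss--Bonnet it equals $\operatorname{Area}(g)-4\pi(G-1)$. Equations \eqref{vol} and \eqref{lapse} then give
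\begin{equation}\label{dE}
\frac{dE}{ds}=-2\int n\,\mu_g=-\int N(|h|^2+|v|^2)\mu_g\le0 .
\end{equation}

\subsection{Second energy.}

We define the \textbf{second energy}, the \textbf{total energy} and the \textbf{dissipation} by
\[
E_1=\tfrac12(\|\nabla v\|^2+\|w\|^2),\qquad F=E+E_1,
\]
\[
D=\|h\|^2+\|v\|^2+\|\nabla v\|^2+\|w\|^2=2F-\|du\|^2 .
\]
Up to numerical factors, $F$ is the total energy of \cite{CBM2}. Commuting derivatives and using \eqref{vol}, we have
\begin{align*}
\nabla_s\nabla_iv&=\nabla_i\nabla_sv+N\mathcal R(v,\partial_iu)v,\\
\nabla_sw&=2nw+\Delta(Nv)+2\nabla_i(Nh^{ij}\partial_ju)+N\mathcal R(v,\partial_iu)\partial^iu .
\end{align*}
We insert \eqref{wave}. The terms of highest order cancel after one integration by parts, and
\begin{equation}\label{dE1}
\frac{dE_1}{ds}=-\|\nabla v\|^2+\int Z_1\,\mu_g,
\end{equation}
where
\begin{align*}
Z_1={}&2n|\nabla v|^2+n|w|^2+Nh^{ij}\la\nabla_iv,\nabla_jv\ra+2\nabla^iN\la w-v,\nabla_iv\ra\\
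&+\Delta N\la v,w\ra+\la\nabla^iv,\nabla_i(\nabla^jN\,\partial_ju)\ra+2\la w,\nabla_i(Nh^{ij}\partial_ju)\ra\\
&+N\la w,\mathcal R(v,\partial_iu)\partial^iu\ra+N\la\nabla^iv,\mathcal R(v,\partial_iu)v\ra .
\end{align*}
In the same way $I=\int\la v,w\ra\mu_g$ satisfies
\begin{equation}\label{dI}
\frac{dI}{ds}=-I+\|w\|^2-\|\nabla v\|^2+\int Z_2\,\mu_g,
\end{equation}
where
\begin{align*}
Z_2={}&n\big(2\la v,w\ra-|w|^2+|\nabla v|^2\big)+\nabla^iN\big(\la w,\partial_iu\ra-\la v,\nabla_iv\ra\big)\\
&-2Nh^{ij}\la\nabla_iv,\partial_ju\ra+N\la v,\mathcal R(v,\partial_iu)\partial^iu\ra .
\end{align*}

\section{Elliptic estimates.}

We write $X\lesssim Y$ when $X\le CY$ with $C$ absolute. Such constants depend neither on $\sigma$ nor on $G$. In this section the time is fixed.

\subsection{Collars and the universal cover.}

We recall the collar theorem \cite[\S4.1]{Bu}. A simple closed geodesic of length $l$ has an embedded collar
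\[
|\xi|\le\arsinh\big(1/\sinh(l/2)\big),\qquad \sigma=d\xi^2+l^2\cosh^2\!\xi\,d\vartheta^2,\quad\vartheta\in\mathbb R/\mathbb Z .
\]
At most $3G-3$ such geodesics have $l\le2\arsinh1$, and their collars are disjoint. We call the union of these open collars the \textbf{thin part}. Outside it the injectivity radius is at least $\arsinh1$.

The vector field $\tanh\xi\,\partial_\xi$ has divergence $1$ and norm less than $1$. Integrating $\varphi^2$ against its divergence gives
\begin{equation}\label{thin}
\|\varphi\|_{L^2(\sigma)}\le2\|d\varphi\|_{L^2(\sigma)}\quad\text{if $\varphi$ vanishes outside the thin part.}
\end{equation}

For $x\in\Sigma$, let $B_r=B_r(x)$ be the ball of radius $r$ about a lift of $x$ in the universal cover of $(\Sigma,\sigma)$. Fields on $\Sigma$ are identified with their lifts.

\begin{lemma}\label{lift}
For $f\ge0$ on $\Sigma$ and $r\le10$,
\[
\int_{B_r(x)}f\mu_\sigma\lesssim\frac1\ell\int_\Sigma f\mu_\sigma,\qquad
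\int_\Sigma\Big(\int_{B_r(x)}f\mu_\sigma\Big)\mu_\sigma(x)=|B_r|\int_\Sigma f\mu_\sigma .
\]
\end{lemma}

\begin{proof}
The identity is Fubini's theorem. For the inequality we count the lifts in $B_r$ of a point $y$. If $y$ is outside the thin part, they are the centres of disjoint discs of fixed radius, so their number is bounded.

Otherwise $y$ lies in a collar. The lifts of this collar are disjoint, and each one that meets $B_r$ contains a disc of radius $\arsinh1$ inside $B_{r+2}$. Thus boundedly many meet $B_r$. In each of them the lifts of $y$ form an orbit of a translation of length at least $\ell$, and at most $1+2r/\ell$ lie in $B_r$.
\end{proof}

The Green and Cauchy--Pompeiu formulas in a conformal chart give three standard inequalities. In them $d$ is the distance to $y$, the integrals are over $B_{1/2}(y)$, and the metric is $\sigma$:
\begin{align}
\varphi(y)&\lesssim\int\varphi+\int(1+|\log d|)\psi\qquad(\varphi,\psi\ge0,\ -\Delta\varphi\le\psi),\label{P1}\\
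|d\varphi(y)|&\lesssim\int|\varphi|+\int d^{-1}|\Delta\varphi|,\label{P2}\\
|h(y)|&\lesssim\int|h|+\int d^{-1}|\dv h|\qquad(h\text{ symmetric and traceless}).\label{P3}
\end{align}

For a field $f$ put $[f]=\|f\|_{L^2(B_7)}^{1/2}\|f\|_{H^1(B_7)}^{1/2}$, in the metric $\sigma$. The Gagliardo--Nirenberg inequalities apply to $|f|$. They give $\|f\|_{L^4(B_7)}\lesssim[f]$ and, for $y\in B_6$,
\begin{equation}\label{prod}
\int_{B_{1/2}(y)}d^{-1}|f_1||f_2|\lesssim[f_1][f_2].
\end{equation}
To see this, split the integral at $d=r\le1$. It is then bounded by
\[
r^{-1}\prod_i\|f_i\|_{L^2}+r^{1/2}\prod_i\|f_i\|_{L^8},\qquad\text{where}\quad\|f_i\|_{L^8}\lesssim\|f_i\|_{L^2}^{1/4}\|f_i\|_{H^1}^{3/4}.
\]
Take $r=\prod_i(\|f_i\|_{L^2}/\|f_i\|_{H^1})^{1/2}$.

\subsection{Estimates for $\lambda$, $h$ and $N$.}

We define four nonnegative functions of $x\in\Sigma$ by
\begin{gather*}
\alpha^2=\int_{B_8(x)}(\rho+n)\mu_g,\qquad
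\delta^2=\int_{B_8(x)}(|h|^2+|v|^2+|\nabla v|^2+|w|^2+n)\mu_g,\\
\beta^2=\alpha(\alpha+\delta),\qquad\kappa=\min(\beta,\delta).
\end{gather*}
We also set
\[
b=\sqrt{EF}/\ell .
\]
By \eqref{dE}, $\int n\,\mu_g\le\min(E,D)$. Lemma \ref{lift} therefore gives
\begin{equation}\label{loc}
\alpha^2\lesssim E/\ell\le b,\qquad\delta^2\lesssim D/\ell,\qquad\beta^2\lesssim b,\qquad\int_\Sigma\delta^2\mu_\sigma\lesssim D .
\end{equation}

\begin{itemize}
\item \textbf{Hypothesis $H_b$.} We have $b\le b_0$, where $b_0$ is a sufficiently small absolute constant.
\end{itemize}
In particular $\beta\le1$. Note that $\delta$ need not be small.

\begin{proposition}\label{ell}
Under $H_b$ we have $\lambda+|d\lambda|\lesssim b$, so that the norms below may be taken in either $g$ or $\sigma$. Moreover $[v]\lesssim\kappa$ and $[du]\lesssim\beta$, and on $B_1(x)$
\begin{gather}
\|v\|_{L^2}\lesssim\min(\alpha,\delta),\quad\|v\|_{H^1}\lesssim\delta,\quad\|du\|_{L^2}\lesssim\alpha,\quad\|du\|_{H^1}\lesssim\alpha+\delta,\label{e1}\\
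\|h\|_{L^\infty}\lesssim\kappa,\qquad\|n\|_{C^1}+\|\nabla^2N\|_{L^2}\lesssim\kappa^2,\qquad\|\nabla^2N\|_{L^4}\lesssim\beta\delta .\label{e2}
\end{gather}
Finally,
\begin{equation}\label{e3}
|h(x)|\lesssim\int_{B_1(x)}|h|+\kappa[du],\qquad[du]^2\lesssim\|du\|_{L^2(B_8)}^2+\delta^2 .
\end{equation}
\end{proposition}

\begin{proof}
All norms in this proof refer to $\sigma$. Let $\lambda_M=\sup\lambda$.

\emph{The wave map and $h$.} The first three bounds in \eqref{e1} hold on $B_8$, because $\lambda\ge0$ and the Dirichlet integral is conformally invariant. The target has negative curvature, so Bochner's formula gives
\[
|\nabla^\sigma du|^2\le\tfrac12\Delta_\sigma|du|^2-\la\nabla^\sigma\Delta_\sigma u,du\ra+|du|^2 .
\]
We multiply by the square of a cutoff and integrate by parts. Since $\Delta_\sigma u=e^{2\lambda}w$,
\begin{equation}\label{boch}
\|du\|_{H^1(B_7)}\lesssim\|du\|_{L^2(B_8)}+e^{\lambda_M}\delta .
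\end{equation}
Hence $[v]\lesssim\kappa$ and $[du]\lesssim e^{\lambda_M}\beta$. The momentum constraint reads $\dv_\sigma h=-e^{2\lambda}\la v,du\ra$. By \eqref{P3} and \eqref{prod},
\[
\|h\|_{L^\infty(B_6)}\lesssim e^{\lambda_M}\min(\alpha,\delta)+e^{2\lambda_M}[v][du]\lesssim e^{3\lambda_M}\kappa .
\]

\emph{The conformal factor.} The right side of \eqref{lam} is
\[
f=\tfrac12\big(e^{2\lambda}|v|^2+|du|_\sigma^2+e^{-2\lambda}|h|_\sigma^2\big).
\]
It satisfies $\|f\|_{L^1(B_1)}\lesssim b$ and, by the previous step, $\|f\|_{L^2(B_1)}\lesssim e^{6\lambda_M}b$. Integrating \eqref{lam} gives $2\int\lambda\,\mu_\sigma\le E$, so that $\int_{B_1}\lambda\lesssim b$. We apply \eqref{P1} at a maximum point of $\lambda$ and split the last integral at $d=r\le1$:
\[
\lambda_M\lesssim b(1+|\log r|)+r^{1/2}e^{6\lambda_M}b .
\]
The choice $r=e^{-12\lambda_M}$ yields $\lambda_M\lesssim b(1+\lambda_M)$. For small $b_0$ it follows that $\lambda_M\lesssim b$.

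All exponential factors can now be dropped. This proves \eqref{e1}, the bound for $h$ in \eqref{e2}, and \eqref{e3}. From \eqref{P2} and \eqref{prod} we get $|d\lambda|\lesssim\lambda_M+\beta^2\lesssim b$.

\emph{The lapse.} We have $\int_{B_8}n\lesssim\min(\alpha,\delta)^2\le\kappa^2$. Equation \eqref{lapse} with \eqref{P1} and \eqref{prod} gives $n\lesssim\kappa^2$ on $B_5$. Then \eqref{P2} gives $|dn|\lesssim\kappa^2$ on $B_4$. By the interior $L^p$ estimates, for $p=2,4$,
\[
\|\nabla^2N\|_{L^p(B_1)}\lesssim\kappa^2+\|v\|_{L^{2p}(B_4)}^2 .
\]
It remains to note that $\|v\|_{L^4}^2\lesssim\kappa^2\le\beta\delta$ and $\|v\|_{L^8}^2\lesssim\alpha^{1/2}\delta^{3/2}\le\beta\delta$.
\end{proof}

We take $b_0$ so small that $\lambda\le1$, $n\le1/4$ and $|\nabla N|\le1$.

\subsection{The role of the first eigenvalue.}

\begin{lemma}\label{spectral}
Let $u$ be a smooth map from $(\Sigma,\sigma)$ to the Poincar\'e plane, and let $W=\|\Delta_\sigma u\|_{L^2(\sigma)}$. Then
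\[
\|du\|^2\le\frac{W^2}{\Lambda},\qquad(\operatorname{diam}u(\Sigma))^2+\sup_x\|du\|_{L^2(B_8(x))}^2\lesssim\frac{W^2}{m}.
\]
\end{lemma}

Combining the first inequality with Lemma \ref{lift} would give the denominator $\ell\Lambda$. The gain lies in replacing this product by $\min(\ell,\Lambda^2)$.

\begin{proof}
We use the metric $\sigma$ throughout. Let $p$ be the barycentre of $u$ and let $f=\operatorname{dist}(u,p)$. The map $\exp_p^{-1}\circ\,u$ has mean zero and norm $f$, and $\exp_p^{-1}$ does not increase distances. Hence $\Lambda\|f\|^2\le\|du\|^2$. The convexity of the distance function in the target gives
\begin{equation}\label{conv}
\Delta(f^2/2)\ge|du|^2-f|\Delta u|,\qquad\Delta f\ge-|\Delta u|,
\end{equation}
the latter in the weak sense. Integrating the first inequality, we find $\|du\|^2\le\|f\|W$. Therefore $\|du\|^2\le W^2/\Lambda$ and $\|f\|\le W/\Lambda$.

At a point outside the thin part the disc of radius $1/2$ is embedded. There \eqref{P1} gives $f\le k$, where $k=CW/\Lambda$. The function $\varphi=(f-k)_+$ thus vanishes outside the thin part, and $\Delta\varphi\ge-|\Delta u|$. Testing with $\varphi$ gives $\|d\varphi\|^2\le W\|\varphi\|$, so that $\|\varphi\|\le4W$ by \eqref{thin}. Now \eqref{P1} on the universal cover, with Lemma \ref{lift}, gives $\sup\varphi\lesssim W/\sqrt\ell$. Hence
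\[
\sup f\lesssim W/\Lambda+W/\sqrt\ell .
\]
Finally we integrate the first inequality of \eqref{conv} against a cutoff which equals $1$ on $B_8$ and is supported in $B_9$:
\[
\int_{B_8}|du|^2\lesssim\sup f^2+\int_{B_9}|\Delta u|^2\lesssim W^2/m .\qedhere
\]
\end{proof}

Under $H_b$ we have $W^2\lesssim D$.

\section{Corrected energy.}

The \textbf{corrected energy} is $Y=F-\frac12I$. Since $|I|\le F$,
\begin{equation}\label{equiv}
\tfrac12F\le Y\le\tfrac32F .
\end{equation}

\begin{proposition}\label{diss}
Under $H_b$ we have $dY/ds\le-D/8$.
\end{proposition}

\begin{proof}
By \eqref{dE}, \eqref{dE1} and \eqref{dI},
\begin{align*}
\frac{dY}{ds}&=-\|h\|^2-\|v\|^2-\tfrac12\|\nabla v\|^2-\tfrac12\|w\|^2+\tfrac12I+\int Z\mu_g\\
&\le-\tfrac14D+\int Z\mu_g,
\end{align*}
where $Z=n(|h|^2+|v|^2)+Z_1-\frac12Z_2$. Let $q^2=|h|^2+|v|^2+|\nabla v|^2+|w|^2$. We replace $\dv h$ in $Z_1$ by its value \eqref{con}, and obtain
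\[
|Z|\lesssim(n+|\nabla N|+|h|)\,q^2+q\,(z_1+z_2+z_3),
\]
with
\begin{gather*}
z_1=|\nabla^2N|(|v|+|du|),\qquad z_2=(|\nabla N|+|h|)(|\nabla du|+|du|),\\
z_3=|v||du|(|v|+|du|).
\end{gather*}

We estimate these on $B_1(x)$ by Proposition \ref{ell}. There $\|q\|_{L^2}\lesssim\delta$ and $n+|\nabla N|+|h|\lesssim\beta$. Next,
\begin{align*}
\|z_1\|_{L^2}&\lesssim\|\nabla^2N\|_{L^4}([v]+[du])\lesssim\beta^2\delta,\\
\|z_2\|_{L^2}&\lesssim\kappa(\alpha+\delta)\le\delta\alpha+\beta\delta\le2\beta\delta .
\end{align*}
For $z_3$ we put each factor in $L^6$:
\[
\|z_3\|_{L^2}\lesssim\min(\alpha,\delta)^{1/3}\delta^{2/3}\,\alpha^{2/3}(\alpha+\delta)^{4/3}\lesssim\beta^2\delta .
\]
The last inequality is checked separately for $\delta\le\alpha$ and $\delta\ge\alpha$.

Thus $\int_{B_1(x)}|Z|\lesssim\beta\delta^2$. Integrating in $x$, and using Lemma \ref{lift} and \eqref{loc}, we get $\int|Z|\mu_g\lesssim b^{1/2}D$. The claim follows if $b_0$ is small.
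\end{proof}

\section{Decay of the total energy.}

By Lemma \ref{spectral}, $2F=D+\|du\|^2\lesssim D/\Lambda$. On an interval starting at $0$ where $H_b$ holds, we therefore have, with $c>0$ absolute,
\begin{equation}\label{decay}
F(s)\le3F_0\exp\Big(-c\int_0^s\Lambda\,ds'\Big),\qquad\int_{s_1}^{s_2}D\,ds\le12F(s_1).
\end{equation}

\begin{proposition}\label{cont}
Suppose that $H_b$ holds on $[0,S)$ and that the class of $\sigma(s)$ stays in a compact subset of Teichm\"uller space. Then $S=\infty$, the map $u$ takes its values in a compact set, and
\[
\|\lambda\|_\infty+\|n\|_{C^1}+\|h\|_\infty+\|du\|_\infty+\|v\|_\infty
\]
decays exponentially in $s$.
\end{proposition}

\begin{proof}
In this proof the constants may depend on the solution. Since $\ell$ and $\Lambda$ are bounded below, $F$ decays exponentially. By Proposition \ref{ell}, so do $\lambda$, $n$, $\nabla N$ and $h$. By \eqref{vol} the area forms $\mu_{g(s)}$ are uniformly equivalent. As $\|v\|$ is integrable in time, the mean of $\operatorname{dist}(u(s),u_0)$ is bounded. The diameter bound of Lemma \ref{spectral} then confines $u$ to a compact set.

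We now change the spatial coordinates, as in \cite{CBM1}, so that $\sigma(s)$ lies in a fixed smooth section over Teichm\"uller space. It then runs through a compact family of smooth metrics, with bounded velocity by \eqref{speed}. A shift $\nu$ appears. Its conformal Lie derivative is $2Ne^{-2\lambda}h+(\partial_s\sigma)^\circ$, and this operator on $\nu$ is elliptic and injective.

Let $U$ be the components of $(du,v)$ in the coordinates $(\gamma,\omega)$. Put $X_k=1+\|U\|_{H^k}$ and $a=(\lambda,N,\nu)$. By \eqref{boch}, $\|U\|_{H^1}\le Ce^{-cs}$. Hence $U$ is bounded in $L^p$ for each finite $p$, $h$ is bounded in $W^{1,4}$, and $a$ is bounded in $W^{2,4}\subset C^1$. For $k\ge2$ we use the product and commutator estimates of Moser \cite[Ch.~13]{Ta}. They give
\[
\|U\otimes U\|_{H^{k-1}}\le C\|U\|_{L^4}\|U\|_{W^{k-1,4}}\le CX_k .
\]
Elliptic regularity for $h,\lambda,N,\nu$, with lower norms absorbed by interpolation, then yields
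\[
\|h\|_{H^k}+\|a\|_{H^{k+1}}\le C_kX_k .
\]

Equation \eqref{wave}, together with the differential of $\partial_su-\nu^i\partial_iu=Nv$, is a symmetric hyperbolic system for $U$. Its symmetrizer $\operatorname{diag}(e^{-2\lambda},1)$ has bounded first derivatives; for the time derivative this follows from the trace of the evolution equation for $g$. After $k$ differentiations the commutators are bounded in $L^2$ by
\[
C\big(\|a\|_{C^1}\|U\|_{H^k}+\|a\|_{H^{k+1}}\|U\|_\infty\big).
\]
The quadratic terms are bounded by $C(1+\|U\|_\infty)X_k$. Consequently
\begin{equation}\label{high}
X_k(s)\le C_k+C_k\int_0^s(1+\|U\|_\infty)X_k\,ds' .
\end{equation}

The Brezis--Gallouet inequality \cite{BG} states that
\[
\|U\|_\infty\le Cy\sqrt{\log(2+X_2/y)}\qquad\text{for }y\ge\|U\|_{H^1}.
\]
With $y$ constant, this and \eqref{high} give $\log X_2\le C(1+s)^2$. With $y=Ce^{-cs}$ it then gives $\|U\|_\infty\le C(1+s)e^{-cs}$. By \eqref{high}, every $X_k$ is bounded on bounded intervals. If $S$ were finite, the solution would extend smoothly to $s=S$ with $N\ge3/4$, and Theorem \ref{local} would continue it.
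\end{proof}

\section{Teichm\"uller parameters.}

We set
\begin{equation}
\varepsilon=\frac{\sqrt{E_0F_0}}{\ell_0}+\frac{E_0}{\Lambda_0^2},\qquad L(s)=\int_0^s(\|h\|_\infty+\|n\|_\infty)\,ds' .
\end{equation}

\begin{itemize}
\item \textbf{Hypothesis $H_L$.} We have $L(s)\le1$.
\end{itemize}

\begin{proposition}\label{drift}
If $\varepsilon\le1$, and $H_b$ and $H_L$ hold on $[0,s]$, then
\[
\ell(s)\gtrsim\ell_0,\qquad\Lambda(s)\gtrsim\Lambda_0,\qquad b(s)\lesssim\varepsilon,\qquad L(s)\lesssim\sqrt\varepsilon .
\]
\end{proposition}

\begin{proof}
By \eqref{evg}, $e^{-2}g_0\le g(s)\le e^2g_0$. Since $0\le\lambda\le1$, the metrics $\sigma(s)$ and $\sigma_0$ are equivalent with an absolute constant. This proves the first two bounds. The third follows from $E\le E_0$ and $F\le3F_0$.

Let
\[
\Theta=\sup_x\big(\kappa^2+[du]^2\big),\qquad H=\sup_x\int_{B_1(x)}|h| .
\]
By Proposition \ref{ell}, $\|n\|_\infty\lesssim\Theta$ and $\|h\|_\infty\lesssim H+\Theta$. Since $\operatorname{tr}h^3=0$, equations \eqref{evg} and \eqref{evh} give
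\[
\tfrac12\partial_s|h|^2=-(1-2n)|h|^2-h^{ij}(\nabla_i\nabla_jN+NP_{ij}).
\]
At each point of $\Sigma$ we therefore have
\[
|h|(s)\le e^{-s/2}|h|(0)+\int_0^se^{-(s-s')/2}\big(|\nabla^2N|+|du|^2\big)(s')\,ds' .
\]
We integrate this over a unit ball of $\sigma(s)$ in the universal cover. Such a ball is covered by boundedly many unit balls of $\sigma(s')$. By \eqref{e2},
\[
H(s)\lesssim e^{-s/2}\sqrt{E_0/\ell_0}+\int_0^se^{-(s-s')/2}\Theta\,ds' .
\]
Hence
\begin{equation}\label{Lbound}
L(s)\lesssim\sqrt{E_0/\ell_0}+\int_0^s\Theta\,ds' .
\end{equation}

We have two bounds for $\Theta$. Proposition \ref{ell} gives $\Theta\lesssim b$. On the other hand \eqref{loc}, \eqref{e3} and Lemma \ref{spectral} give $\Theta\lesssim D/m_0$. Let $s_1$ be the first time in $[0,s]$ at which $F\le2E_0$, or $s_1=s$ if there is none.

Before $s_1$ we have $2F\le D+2E\le D+F$. Hence $D\ge F$ and $dY/ds\le-Y/12$. The first bound then gives
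\[
\int_0^{s_1}\Theta\,ds'\lesssim\frac{\sqrt{E_0F_0}}{\ell_0}\int_0^\infty e^{-s'/24}ds'\lesssim\varepsilon .
\]
After $s_1$, the second bound and \eqref{decay} give
\[
\int_{s_1}^s\Theta\,ds'\lesssim E_0/m_0\le\varepsilon .
\]
Since $E_0/\ell_0\le\varepsilon\le1$, the claim follows from \eqref{Lbound}.
\end{proof}

\section{Global existence.}

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ with the following property. Let $\Sigma$ be a closed orientable surface of any genus $G>1$. Let smooth Cauchy data on $\Sigma$ satisfy
\[
\varepsilon=\frac{\sqrt{E_0F_0}}{\ell(\sigma_0)}+\frac{E_0}{\Lambda(\sigma_0)^2}\le c .
\]
Then:
\begin{enumerate}
\item The solution exists for all $s\ge0$, and $F(s)\le3F_0e^{-c\Lambda_0s}$.
\item We have $d_T(\sigma(s),\sigma_0)\le C\sqrt\varepsilon$ for all $s$, and the class of $\sigma(s)$ converges in Teichm\"uller space. Uniformly on $\Sigma$, the fields $\lambda$, $1-N$, $h$ tend to $0$ and $u$ tends to a constant.
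\item The associated vacuum spacetime on a circle bundle over $\Sigma\times[0,\infty)$ is future timelike and null geodesically complete.
\end{enumerate}
\end{theorem}

\begin{proof}
At $s=0$ we have $b\le\varepsilon$ and $L=0$. If $c$ is small, Proposition \ref{drift} strictly improves both $H_b$ and $H_L$. By continuity they hold on $[0,S)$. By \eqref{speed}, the class of $\sigma(s)$ stays in the closed ball of radius $C\sqrt\varepsilon$ about $\sigma_0$, which is compact. Statements 1 and 2 now follow from Proposition \ref{cont}, \eqref{decay} and \eqref{speed}.

For statement 3 we use the argument of Choquet-Bruhat and Cotsakis \cite{CBC}. Lift $\partial_s$ horizontally. The 4-metric then has zero shift, lapse $\hat N=e^{s-\gamma}N$ and space metric $\hat g=e^{2s-2\gamma}g+e^{2\gamma}\theta^2$. The Lie derivative of $\theta$ along $\partial_s$ is $i_{\partial_s}d\theta$, whose $g$-norm is $e^sNe^{-4\gamma}|d\omega|$. With \eqref{evg}, the second fundamental form $\hat k$ therefore satisfies
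\[
\hat N\hat k=-e^{2s-2\gamma}g+O(\chi)\,\hat g,\qquad|d\hat N|_{\hat g}=O(\chi),
\]
where $\chi(s)=\sup(|h|+n+|\nabla N|+|v|+|du|)$. This function is integrable by Proposition \ref{cont}.

Consider a future inextendible causal geodesic with affine parameter $\zeta$. Along it $s\to\infty$, because the slices are compact. Let $p=\hat N\,ds/d\zeta$, and let $X$ be the spatial part of the velocity, so that $|X|_{\hat g}\le p$. The geodesic equation gives
\[
\frac{d\log p}{ds}=\frac{\hat N\hat k(X,X)}{p^2}-\frac{X(\hat N)}{p}\lesssim\chi .
\]
Thus $p$ is bounded. Since $\gamma$ is bounded and $N\ge3/4$, the derivative $d\zeta/ds=\hat N/p$ is at least a positive multiple of $e^s$. Hence $\zeta\to\infty$.
\end{proof}

\textbf{Remark.} The theorem applies to data of arbitrarily large total energy on every surface. Take polarized data with $h=v=0$ and $\gamma$ a multiple of an eigenfunction of $\sigma_0$, with eigenvalue $\Lambda_j$. Equation \eqref{lam} is solved by constant sub- and supersolutions, and $E_1\le\Lambda_jE$ initially. Choose the amplitude so that $E_0\sqrt{1+\Lambda_j}=c\ell_0/2$. Then $\varepsilon\le c$ for large $j$. Since $\lambda\le1$, we have $F_0\ge e^{-2}\Lambda_jE_0$, which tends to infinity with $j$.

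\section{Optimality of the threshold.}

We use Wolpert's lemma \cite{W}: for two hyperbolic metrics at distance $d_T$, the lengths of corresponding closed geodesics differ by a factor at most $e^{2d_T}$. We write $c_G,C_G$ for positive constants which depend only on the genus.

\subsection{Motion produced by the extrinsic curvature.}

\begin{lemma}\label{vac}
For every $\sigma_0$ and $R>0$ there are data in the class of $\sigma_0$, with $u$ constant, $v=0$ and $F_0\le C(G,R)\ell_0$, such that $d_T(\sigma(s),\sigma_0)>R$ at some time.
\end{lemma}

\begin{proof}
We use Moncrief's description of the solutions with constant $u$ \cite{M2}. Let $\sigma_1$ be a hyperbolic metric. The harmonic map $\phi:(\Sigma,\sigma_0)\to(\Sigma,\sigma_1)$ homotopic to the identity minimizes the Dirichlet energy and is a diffeomorphism \cite{SY,Tr}. Denote its energy by $\mathcal D(\sigma_0,\sigma_1)$. There are a unique $g$ conformal to $\sigma_0$ and a traceless $h$, with $|h|^2<2$, such that
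\[
\phi^*\sigma_1=(g-h)^2=(1+\tfrac12|h|^2)g-2h .
\]
The Hopf differential is holomorphic, so $\dv h=0$. The curvature of $\phi^*\sigma_1$ is then $K_g/(1-\frac12|h|^2)$, and it equals $-1$. Thus $(g,h)$ satisfies \eqref{con}. Comparing the energy and the area of $\phi$ gives
\begin{equation}\label{dir}
2E=\mathcal D(\sigma,\sigma_1)-4\pi(G-1).
\end{equation}

The development is flat, and $S=\infty$ \cite{AMT}. The Gauss map of each slice is harmonic and pulls the hyperbolic metric back to $(g-h)^2$. It is equivariant under the linear holonomy, which is independent of $s$. Hence \eqref{dir} and $|h|^2<2$ hold at all times, with the same $\sigma_1$.

At a maximum of $n$, equation \eqref{lapse} gives $n\le1/2$. Then $dE/ds\le-E$, so $E\to0$. The right side of \eqref{dir} is continuous in $\sigma$ and vanishes only at the class of $\sigma_1$ \cite{Tr}. The solution therefore leaves every compact set which does not contain $\sigma_1$.

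It remains to choose $\sigma_1$. The shortest geodesic of $\sigma_0$ has length $l\le C_G\ell_0$. Its collar is conformally a flat cylinder of circumference $1$ and height
\[
\mathcal M_0=\frac2l\arctan\frac1{\sinh(l/2)}\ge\frac{c_G}{l}.
\]
Stretch the central half of this cylinder lengthwise by a factor $k>1$. Let $\sigma_1$ be the hyperbolic metric of the new conformal structure. The new cylinder has height $\mathcal M=(k+1)\mathcal M_0/2$. By the Schwarz lemma, $\sigma_1$ is dominated there by
\[
(\pi/\mathcal M)^2\sec^2(\pi y/\mathcal M)(dx^2+dy^2),\qquad|y|<\mathcal M/2 .
\]
The core curve thus has $\sigma_1$-length at most $\pi/\mathcal M\le C_Gl/k$. By Wolpert's lemma, $d_T(\sigma_0,\sigma_1)>R$ for a suitable $k=k(G,R)$.

The stretched band has $\sigma_1$-area at most
\[
\frac{2\pi}{\mathcal M}\cot\frac{\pi}{2(k+1)}\le\frac8{\mathcal M_0}.
\]
The stretching map is conformal outside the band. Inside it, its energy is $\frac12(k+k^{-1})$ times the area of the image. By \eqref{dir} and the minimizing property of $\phi$, we conclude that $2F_0=2E_0\le4k/\mathcal M_0\le C(G,R)\ell_0$.
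\end{proof}

\subsection{Motion produced by the first eigenfunction.}

For polarized data we identify $u$ with the real function $\sqrt2\gamma$.

\begin{lemma}\label{L4}
If a polarized solution satisfies $H_b$ on $[0,s]$, then $\int_0^s\|du\|_{L^4}^4\,ds'\lesssim F_0$.
\end{lemma}

\begin{proof}
Let $J=\int h^{ij}P_{ij}\,\mu_g$. Then $|J|\lesssim\|h\|_\infty E\lesssim F_0$. From \eqref{evg} and \eqref{evh},
\[
\partial_s(h^{ij}\mu_g)=\big(-(1-2n)h-(\nabla^2N)^\circ-NP^\circ+N|h|^2g\big)^{ij}\mu_g .
\]
For a real function, $|P^\circ|^2=\frac12|du|^4$ and $\dv P^\circ=w\,du$. Therefore
\begin{align*}
\frac{dJ}{ds}=\int\Big(&-\tfrac12N|du|^4-(1-2n)h^{ij}P_{ij}+w\,\nabla^iN\,\partial_iu\\
&+N|h|^2|du|^2+2h^{ij}\partial_i(Nv)\partial_ju\Big)\mu_g .
\end{align*}
The second term is at most $\frac18|du|^4+C|h|^2$. By Proposition \ref{ell}, each of the last three has $L^1(B_1(x))$ norm $\lesssim\delta^2$. Since $N\ge3/4$, we get
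\[
\frac{dJ}{ds}\le-\tfrac14\|du\|_{L^4}^4+CD .
\]
We integrate and use \eqref{decay}.
\end{proof}

Let $\mathcal L(\sigma)$ be the least total length of a family of disjoint simple closed geodesics which disconnects $\Sigma$. Schoen, Wolpert and Yau \cite{SWY} proved that $c_G\mathcal L\le\Lambda_1\le C_G\mathcal L$.

\begin{lemma}\label{poin}
If $\mathcal L(\sigma)\ge l_*$, with $0<l_*\le1$, then every smooth function $f$ satisfies
\[
\inf_{a\in\mathbb R}\|f-a\|_{L^2(\sigma)}\le C_G\,l_*^{-1/4}\|df\|_{L^4(\sigma)} .
\]
\end{lemma}

\begin{proof}
The complement of the thin part has at most $2G-2$ components. Each is covered by a connected union of at most $C_G$ embedded discs of radius $1/2$. By Morrey's inequality, the oscillation of $f$ on each is at most $C_G\|df\|_{L^4}$.

Across a collar with core length $l$, the means of $f$ on the two boundary circles differ by at most
\[
\Big(\int(l\cosh\xi)^{-1/3}d\xi\Big)^{3/4}\|df\|_{L^4}\lesssim l^{-1/4}\|df\|_{L^4}.
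\]
The core geodesics with $l<l_*/(3G-3)$ have total length less than $l_*$, so they do not disconnect $\Sigma$. The other collars therefore link all the components. Hence, for some constant $a$, we have $|f-a|\le k=C_Gl_*^{-1/4}\|df\|_{L^4}$ outside the thin part. We conclude by applying \eqref{thin} to $(|f-a|-k)_+$.
\end{proof}

\begin{theorem}\label{sharp}
For each $G>1$ and $R>0$ there is a number $C(G,R)$ with the following property. The conformal class of every hyperbolic metric $\sigma_0$ of genus $G$ carries smooth polarized data with
\[
F_0\le C(G,R)\min\big(\ell(\sigma_0),\Lambda(\sigma_0)^2\big)
\]
whose solution contains a slice with $d_T(\sigma(s),\sigma_0)>R$.
\end{theorem}

\begin{proof}
Let $A=A(G,R)\ge1$ be a number to be fixed below, and let $c_1<1$ be a small absolute constant. If $A\Lambda_0^2>c_1e^{-2R}\ell_0$, then $\ell_0\le C(G,R)m_0$ and Lemma \ref{vac} applies. We may thus assume that
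\begin{equation}\label{case}
A\Lambda_0^2\le c_1e^{-2R}\ell_0 .
\end{equation}
Then $m_0=\Lambda_0^2$, and $\Lambda_0$ is the first eigenvalue of $\sigma_0$. Let $\varphi$ be a corresponding eigenfunction of norm $1$ in $L^2(\sigma_0)$. We take
\[
h_0=0,\qquad v_0=0,\qquad u_0=(A\Lambda_0)^{1/2}\varphi,
\]
and solve \eqref{lam} for $\lambda$. Then $E_0=\frac12A\Lambda_0^2$ and $F_0\le(1+\Lambda_0)E_0\le A\Lambda_0^2$.

Suppose that $d_T(\sigma(s),\sigma_0)\le R$ on all of $[0,S)$. By Wolpert's lemma and \cite{SWY},
\[
\ell(s)\ge e^{-2R}\ell_0,\qquad\mathcal L(\sigma(s))\ge c_Ge^{-2R}\Lambda_0 .
\]
As long as $H_b$ holds, \eqref{decay} and \eqref{case} give $b\le3F_0/\ell(s)\le3c_1$. For small $c_1$, continuity shows that $H_b$ holds on $[0,S)$. By Proposition \ref{cont}, $S=\infty$. Moreover
\[
\int_0^\infty\|n\|_\infty\,ds\lesssim\int_0^\infty\frac D\ell\,ds\lesssim c_1 .
\]
The area forms of $g(s)$, $\sigma(s)$ and $\sigma_0$ are therefore equivalent, with absolute constants.

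By the Cauchy--Schwarz inequality and \eqref{decay},
\[
\|u(s)-u_0\|_{L^2(\sigma_0)}\lesssim\int_0^s\|v\|\,ds'\lesssim(sF_0)^{1/2}\le(A\Lambda_0)^{1/2}(s\Lambda_0)^{1/2}.
\]
The function $u_0$ has mean zero and norm $(A\Lambda_0)^{1/2}$. So there is an absolute $c_2>0$ such that
\[
\inf_{a\in\mathbb R}\|u(s)-a\|_{L^2(\sigma(s))}^2\gtrsim A\Lambda_0\qquad\text{for }0\le s\le c_2/\Lambda_0 .
\]
On this interval Lemma \ref{poin} gives $\|du\|_{L^4}^4\ge c(G,R)A^2\Lambda_0^3$. We integrate in time and apply Lemma \ref{L4}:
\[
c_2\,c(G,R)A^2\Lambda_0^2\lesssim F_0\le A\Lambda_0^2 .
\]
No constant here depends on $A$. This is a contradiction when $A(G,R)$ is large enough.
\end{proof}

Let $\eta_R(\sigma_0)$ be the supremum of the numbers $\eta$ with the following property: all data in the class of $\sigma_0$ with $F_0<\eta$ have a global solution which stays within Teichm\"uller distance $R$ of $\sigma_0$. Since $\varepsilon\le2F_0/m_0$, Theorems \ref{main} and \ref{sharp} determine its order.

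\begin{corollary}
There is an absolute constant $c>0$ such that, for every $\sigma_0$ and $R>0$,
\[
c\min(1,R^2)\le\frac{\eta_R(\sigma_0)}{\min\big(\ell(\sigma_0),\Lambda(\sigma_0)^2\big)}\le C(G,R).
\]
\end{corollary}

\textbf{Remark.} Theorem \ref{sharp} concerns the confinement of the conformal structure. It does not assert that larger data become singular; indeed the solutions of Lemma \ref{vac} are global. We do not claim that the power of $F_0$ in \eqref{intro} is optimal.

\end{document}
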